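\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{exam}[deff]{Example}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[The sharp Cartwright theorem for nets]{The Sharp Cartwright Theorem for Nets in Several Variables}
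\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we determine how dense a net in $\R^n$, $n\geq 2$, has to be in order that every entire function which is bounded on the net, and has prescribed exponential growth along the complexified real lines through the origin, be bounded on $\R^n$. The critical covering radius is the same for all $n\geq 2$ and is given by an explicit formula involving an exterior conformal map. In general it is strictly smaller than in one variable. As a consequence, in several variables a sampling set need not be a Cartwright set.
\end{abstract}

\thanks{\emph{Math Subject Classification 2020}: 32A15, 30D15, 30C20, 94A20.}
\maketitle

\section{Introduction}

Given $\sigma>0$, denote by $\Ec_\sigma(\C^n)$ the class of entire functions $f$ on $\C^n$ such that
\[
\abs{f(z)}\leq C_\eps \ee^{(\sigma+\eps)\abs z}\qquad\text{for every $\eps>0$},
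\]
where $\abs{\,\cdot\,}$ is the Euclidean norm. For $p\in(0,\infty]$, the Bernstein space $\Bc^p_\sigma$ consists of the entire functions which satisfy $\abs{f(z)}\leq C\ee^{\sigma\abs{\Im z}}$ and belong to $L^p(\R^n)$. A set $\Lambda\subseteq\R^n$ is \emph{sampling} for $\Bc^\infty_\sigma$ if $\sup_{\R^n}\abs f\leq C\sup_\Lambda\abs f$ on this space. It is a \emph{Cartwright set} for a class of entire functions if every member of the class which is bounded on $\Lambda$ is bounded on $\R^n$. The first notion presupposes that $f$ is bounded, whereas in the second $f$ may a priori grow exponentially on $\R^n$. Finally, $\Lambda$ is a \emph{$\rho$-net} if it meets every closed Euclidean ball of radius $\rho$.

In one variable the theory is complete. Cartwright~\cite{Cartwright} proved that $\Z$ is a Cartwright set for $\Ec_\sigma(\C)$ when $\sigma<\pi$; in fact, only the growth along the imaginary axis matters (cf.~\cite[\S\ 10.2]{Boas}). Perturbations of $\Z$ were treated by Duffin and Schaeffer~\cite{DS}. Building on the work of Beurling~\cite{Beurling}, Blank and Ulanovskii~\cite{BU} showed that the Cartwright sets for $\Ec_\sigma(\C)$ are exactly the sampling sets for $\Bc_\sigma^\infty$. In particular, all $\rho$-nets of $\R$ are Cartwright sets for $\Ec_\sigma(\C)$ if and only if $\rho\sigma<\pi/2$.

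In several variables, the sampling problem for nets was solved by Beurling, with the same sharp constant (cf.~\cite{Beurling,OU}):
\begin{equation}\label{eq:beurling}
\text{if $\rho\sigma<\pi/2$, then every $\rho$-net of $\R^n$ is sampling for $\Bc^\infty_\sigma$.}
\end{equation}
As for Cartwright sets, lattices were considered by Plancherel and P\'olya~\cite{PP}. In 1974 Logvinenko~\cite{Log74} proved that an arbitrary net is a Cartwright set as soon as the product of its mesh and of the type is sufficiently small. Cf.~\cite{Log90,LF,LR,LN} for refinements and variants, and~\cite{Ganzburg} for a recent account. To our knowledge, the optimal condition has not been found for any $n\geq 2$, and it has not been decided whether Beurling's condition is sufficient.

\medskip

Our aim is to solve these two problems. We prescribe the growth by means of an indicator diagram. Let $D\subseteq\C$ be a compact convex set which is symmetric about both axes and not contained in $\R$, and set $H_D(w)\coloneqq\max_{p\in D}\Re(pw)$. We denote by $\Ec_D(\C^n)$ the class of entire functions such that, for every $\eps>0$,
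\[
\abs{f(wv)}\leq C_\eps\ee^{H_D(w)+\eps\abs w}\qquad (w\in\C,\ v\in\R^n,\ \abs v=1).
\]
When $D$ is the disc of radius $\sigma$, these are the functions of type at most $\sigma$, uniformly, on all the lines $\C v$. We attach to $D$ a number $\kappa(D)$, defined through the exterior conformal maps of the truncations $D\cap\{\abs{\Re p}\leq c\}$, and we prove that, for $n\geq 2$,
\begin{center}
\emph{all $\rho$-nets are Cartwright sets for $\Ec_D(\C^n)$ if and only if $\rho\,\kappa(D)<\pi/2$.}
\end{center}

For instance, a rectangle corresponds to the functions of exponential type which have type at most $a$ on $\R^n$ and at most $\sigma$ on $i\R^n$. In this case $\kappa$ is a quotient of complete elliptic integrals. It is strictly larger than $\sigma$ whenever $a>0$, and it tends to infinity with $a$. For $a=\sigma$,
\[
\kappa=\frac{\Gamma(1/4)^2}{\sqrt2\,\pi^{3/2}}\,\sigma=(1.669\ldots)\,\sigma.
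\]
Thus, in contrast with the case $n=1$, the growth on $\R^n$ enters the critical density. The reason is that a function which grows in the radial direction may oscillate, in the tangential directions, faster than its type would suggest.

We also deduce that Beurling's condition is not sufficient for the class $\Ec_\sigma(\C^n)$, so that the theorem of Blank and Ulanovskii fails for every $n\geq2$. For this class, which is not defined by a diagram, we do not compute the critical value of $\rho\sigma$. We prove that it lies strictly between $0.94$ and $\pi/2$, uniformly in $n\geq 2$.

\medskip

Here is the plan of the paper. In Section~\ref{sec:2} we define $\kappa(D)$ and compute it in some examples. In Section~\ref{sec:3} we show that suitable normalized translates of an unbounded element of $\Ec_D(\C^n)$ converge, up to a real exponential, to an element of $\Bc^\infty_{\kappa(D)}$ (cf.~Proposition~\ref{prop:limit}). This gives the sufficient condition for nets (cf.~Theorem~\ref{teo:suff}), as well as for general sampling sets and measures (cf.~Corollary~\ref{cor:sampling}). In Section~\ref{sec:4} we construct an unbounded function which vanishes on a net of exactly critical radius (cf.~Theorem~\ref{teo:nec}), and we draw the conclusions announced above (cf.~Corollaries~\ref{cor:main} and~\ref{cor:euclid}).

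\section{Diagrams and Their Critical Frequency}\label{sec:2}

From here on, $n\geq2$. We write $z\cdot z'\coloneqq\sum_kz_kz_k'$ for $z,z'\in\C^n$. By a \emph{diagram} we mean a compact convex subset $D$ of $\C$ which is symmetric about both axes and not contained in $\R$. Vertical segments are allowed. We set
\[
a(D)\coloneqq H_D(1),\qquad\sigma(D)\coloneqq H_D(i)>0,\qquad D^c\coloneqq\{p\in D\colon\abs{\Re p}\leq c\}
\]
for $c\in[0,a(D)]$. Each $D^c$ is a diagram, and depends continuously on $c$ for the Hausdorff distance.

Let $\Psi=\Psi_D$ be the conformal map of $\{\abs\zeta>1\}$ onto $\C\setminus D$ such that $\Psi(\zeta)\sim\gamma\zeta$ at infinity, with $\gamma>0$. It is odd, real on the real axis, and continuous up to the unit circle. For $s>0$ we denote by $D_s$ the compact set bounded by the curve $\Psi(\{\abs\zeta=\ee^s\})$, that is, the sublevel set of the Green function of $\C\setminus D$. We also set $D_0\coloneqq D$ and
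\[
\psi(s)=\psi_D(s)\coloneqq\Psi(\ee^s).
\]
We shall use two classical facts (cf.~\cite{Pommerenke}). First, by Carath\'eodory's kernel theorem, $\psi_D(s)$ depends continuously on $D$ for every $s>0$. Second, the convexity of $D$ implies that
\[
\Re\Big(1+\frac{\zeta\Psi''(\zeta)}{\Psi'(\zeta)}\Big)>0\qquad(\abs\zeta>1).
\]
Hence, for $s>0$, the set $D_s$ is a strictly convex diagram, $H_{D_s}(1)=\psi(s)$, and $\psi'(s),\psi''(s)>0$.

\begin{deff}
For a diagram $D$, we define
\[
\nu(D)\coloneqq\lim_{s\to0^+}\psi_D'(s)=\inf_{s>0}\frac{\psi_D(s)-a(D)}{s},\qquad
\kappa(D)\coloneqq\max_{0\leq c\leq a(D)}\nu(D^c).
\]
We call $\kappa(D)$ the \emph{critical frequency} of $D$.
\end{deff}

In other words, $1/\nu(D)$ is the normal derivative of the Green function at the point $a(D)$. Being an infimum of continuous functions, $\nu$ is upper semi-continuous, so that the maximum is attained. For the segment $D^0$ one has $\psi(s)=\sigma(D)\sinh s$, whence $\kappa(D)\geq\sigma(D)$.

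By the maximum principle, the sublevel sets of the Green function increase with the compact set. Therefore,
\begin{equation}\label{eq:monotone}
D-a(D)\subseteq D'-a(D')\quad\Longrightarrow\quad\nu(D)\leq\nu(D').
\end{equation}
In particular, $\kappa(D)\leq\kappa(D')$ when $D\subseteq D'$.

We say that a diagram $P$ is \emph{polygonal} if it is a vertical segment or a polygon with two vertical sides. For such $P$, the Schwarz--Christoffel formula reads
\[
M(\zeta)\coloneqq\zeta\Psi_P'(\zeta)=\gamma\zeta\prod_l\big(1-\ee^{it_l}/\zeta\big)^{\alpha_l},\qquad\alpha_l>0,\quad\sum_l\alpha_l=2,
\]
where the points $\ee^{it_l}$ are mapped to the vertices. Thus, $M$ is continuous on $\{\abs\zeta\geq1\}$ and $\nu(P)=M(1)$. The points $\ee^{it_l}$, with their weights, are invariant under conjugation and change of sign. Grouping the factors accordingly, we find
\begin{equation}\label{eq:SC}
\abs{M(\ee^{i\theta})}=2\gamma\prod_l\abs{\sin^2t_l-\sin^2\theta}^{\alpha_l/4}.
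\end{equation}

\begin{lem}\label{lem:polygon}
Let $P$ be a polygonal diagram. Then, as $(s,t)\to(0,0)$ with $s\geq 0$ and $t\in\R$,
\[
H_{P_s}(1+it)\leq a(P)+\nu(P)\sqrt{s^2+t^2}+o(s+\abs t).
\]
\end{lem}

\begin{proof}
Write $c=a(P)$ and $\nu=\nu(P)$. The right side of $P$ is the image of an arc $\{\ee^{i\theta}\colon\abs\theta\leq\beta\}$, with $\beta\in(0,\pi/2]$, and $\sin^2t_l\geq\sin^2\beta$ for every $l$. By~\eqref{eq:SC}, on this arc
\[
\abs{M(\ee^{i\theta})}=\nu\prod_l\Big(1-\frac{\sin^2\theta}{\sin^2t_l}\Big)^{\alpha_l/4}\leq\nu\cos\theta,
\]
since $\sum_l\alpha_l/4=1/2$. By integration, $\abs{\Im\Psi(\ee^{i\theta})}\leq\nu\abs{\sin\theta}$ on the same arc.

Let $(s_j,t_j)\to(0,0)$. By the symmetry of $P_{s_j}$ about the imaginary axis, there is $\theta_j\in[-\pi/2,\pi/2]$ such that
\[
H_{P_{s_j}}(1+it_j)=\Re\big[(1+it_j)\Psi(\ee^{s_j+i\theta_j})\big].
\]
It suffices to prove the estimate along subsequences on which $\theta_j$ converges, say to $\theta$. In the limit we get $\Re\Psi(\ee^{i\theta})=c$, so that $\abs\theta\leq\beta$. Moreover,
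\[
\Psi(\ee^{s_j+i\theta_j})=\Psi(\ee^{i\theta_j})+s_jM(\ee^{i\theta})+o(s_j),\qquad\Re\Psi(\ee^{i\theta_j})\leq c.
\]
Hence,
\[
H_{P_{s_j}}(1+it_j)\leq c+\nu\abs{t_j}\abs{\sin\theta}+\nu s_j\cos\theta+o(s_j+\abs{t_j}),
\]
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{exam}\label{ex:rect}
Let $D=[-a,a]+i[-\sigma,\sigma]$, with $a,\sigma>0$. By the Phragm\'en--Lindel\"of principle in the quadrants, and by Corollary~\ref{cor:type} below, $\Ec_D(\C^n)$ is the class of entire functions of exponential type such that
\[
\abs{f(x)}\leq C_\eps\ee^{(a+\eps)\abs x},\qquad\abs{f(ix)}\leq C_\eps\ee^{(\sigma+\eps)\abs x}\qquad(x\in\R^n,\ \eps>0).
\]
By~\eqref{eq:monotone}, $\kappa(D)=\nu(D)$. Formula~\eqref{eq:SC} becomes $\abs{M(\ee^{i\theta})}=2\gamma\abs{k^2-\sin^2\theta}^{1/2}$ for some $k\in(0,1)$. Set $k'\coloneqq\sqrt{1-k^2}$ and
\[
I(k)\coloneqq\int_0^{\arcsin k}\sqrt{k^2-\sin^2\theta}\,\dd\theta=E(k)-k'^2K(k),
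\]
where $K$ and $E$ are the complete elliptic integrals. Computing the lengths of the sides, we find $\sigma=2\gamma I(k)$ and $a=2\gamma I(k')$, while $\nu(D)=2\gamma k$. Therefore,
\begin{equation}\label{eq:rect}
\kappa(D)=\frac{k}{I(k)}\,\sigma,\qquad\text{where}\qquad\frac{I(k')}{I(k)}=\frac a\sigma.
\end{equation}
Notice that $I(k)<k$, since the integrand is at most $k\cos\theta$. Hence $\kappa(D)>\sigma$. The usual expansions of $K$ and $E$ give $I(k)\sim\pi k^2/4$ as $k\to0$, and $I(k)=1-\frac12k'^2\log(1/k')+O(k'^2)$ as $k\to1$. Thus, for $\sigma=1$,
\begin{equation}\label{eq:asym}
\kappa(D)=1+\frac a\pi\log\frac1a+O(a)\quad(a\to0),\qquad\kappa(D)\sim2\sqrt{a/\pi}\quad(a\to\infty).
\end{equation}
If $a=\sigma$, then $k=1/\sqrt2$, $K(k)=\Gamma(1/4)^2/(4\sqrt\pi)$, and $I(k)=\pi/(4K(k))$ by Legendre's relation. This gives the value stated in the Introduction.
\end{exam}

\begin{exam}\label{ex:disc}
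Let $D$ be the disc of radius $\sigma$, so that $\Ec_\sigma(\C^n)\subseteq\Ec_D(\C^n)$. A comparison with the inscribed and circumscribed squares yields
\[
1.18\,\sigma<\kappa(D)<1.67\,\sigma.
\]
Here $\nu(D^0)=\nu(D)=\sigma$, so that the maximum which defines $\kappa(D)$ is attained at an intermediate value of $c$.
\end{exam}

\section{Cartwright Sets}\label{sec:3}

Throughout this section, $D$ is a diagram, $\sigma=\sigma(D)$, and $\kappa=\kappa(D)$. We first estimate the elements of $\Ec_D(\C^n)$ away from the complexified real lines.

Take $z\in\C^n$ with $z\cdot z\neq0$, and let $w$ be a square root of $z\cdot z$. The real and imaginary parts of $z/w$ are orthogonal, and their squared lengths differ by $1$. Hence, there are $s\geq0$ and orthonormal vectors $e,e'\in\R^n$ such that
\begin{equation}\label{eq:polar}
z=w(e\cosh s+ie'\sinh s).
\end{equation}
Observe that $\sinh s=\abs{\Im(z/w)}$ and $\abs z^2=\abs w^2\cosh 2s$.

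\begin{lem}\label{lem:growth}
Take $f\in\Ec_D(\C^n)$ and $c\in[0,a(D)]$ such that
\begin{equation}\label{eq:c}
\abs{f(x)}\leq C_\eps\ee^{(c+\eps)\abs x}\qquad(x\in\R^n,\ \eps>0).
\end{equation}
Let $P$ be a diagram which contains $D^c$. Then, for every $\delta>0$ there is $C>0$ such that
\[
\abs{f(z)}\leq C\exp H_{P_{s+\delta}}(w)
\]
for every $z$ of the form~\eqref{eq:polar}.
\end{lem}

The proof relies on P\'olya's theory of the Borel transform (cf.~\cite[Chapter 5]{Boas}).

\begin{proof}
For a unit vector $v\in\R^n$, set $f_v(w)\coloneqq f(wv)$, and let $B_v(p)\coloneqq\sum_{k\geq0}f_v^{(k)}(0)p^{-k-1}$ be its Borel transform. It extends holomorphically to $\C\setminus D^c$, and
\[
f_v(w)=\frac1{2\pi i}\int_{\partial P_t}\ee^{pw}B_v(p)\,\dd p\qquad(t>0).
\]
For $\abs u=1$, one has $B_v(p)=u\int_0^\infty f_v(ru)\ee^{-rup}\,\dd r$ on the half-plane $\Re(pu)>H_D(u)$. For $u=\pm1$, this formula holds on the half-plane $\Re(pu)>c$. These half-planes cover $\C\setminus D^c$. Hence $B_v$ is bounded on each compact subset of $\C\setminus P$, uniformly in $v$.

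Fix $e,e'$, set $v(\theta)\coloneqq e\cos\theta+e'\sin\theta$, and consider the Fourier coefficients
\[
g_m(w)\coloneqq\frac1{2\pi}\int_0^{2\pi}f_{v(\theta)}(w)\ee^{-im\theta}\,\dd\theta,\qquad
b_m(p)\coloneqq\frac1{2\pi}\int_0^{2\pi}B_{v(\theta)}(p)\ee^{-im\theta}\,\dd\theta.
\]
Since $f^{(k)}_{v(\theta)}(0)$ is a trigonometric polynomial of degree at most $k$, we have $b_m(p)=O(\abs p^{-\abs m-1})$ at infinity. The maximum principle, applied to $\zeta^{\abs m+1}b_m(\Psi_P(\zeta))$, then gives
\[
\abs{b_m(\Psi_P(\zeta))}\leq C_1\big(\ee^{\delta/2}/\abs\zeta\big)^{\abs m+1}\qquad(\abs\zeta\geq\ee^{\delta/2}),
\]
with $C_1$ independent of $m,e,e'$. The curve $\partial P_{s+\delta}$ has length $O(\ee^s)$. Integrating along it, we obtain
\[
\abs{g_m(w)}\leq C_2\,\ee^{-\abs m(s+\delta/2)}\exp H_{P_{s+\delta}}(w).
\]
The function $\theta\mapsto f(wv(\theta))$ is entire and periodic, so that it is the sum of its Fourier series on the whole of $\C$. At $\theta=is$ this means that $f(z)=\sum_{m\in\Z}g_m(w)\ee^{-ms}$, and it only remains to sum a geometric series.
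\end{proof}

\begin{cor}\label{cor:type}
If $f\in\Ec_D(\C^n)$ satisfies~\eqref{eq:c}, then $f\in\Ec_{\sigma+c}(\C^n)$. In particular, $\Ec_D(\C^n)\subseteq\Ec_{\sigma+a(D)}(\C^n)$, and the elements of $\Ec_D(\C^n)$ which are bounded on $\R^n$ belong to $\Bc^\infty_\sigma$.
\end{cor}

\begin{proof}
Let $P$ be the (possibly degenerate) ellipse with horizontal semi-axis $A=\sqrt{c(c+\sigma)}$ and vertical semi-axis $B=\sqrt{\sigma(c+\sigma)}$. It contains the points $\pm c\pm i\sigma$, hence $D^c$. The set $P_s$ is the ellipse with semi-axes $A\cosh s+B\sinh s$ and $A\sinh s+B\cosh s$. Both are at most $(c+\sigma)\sqrt{\cosh2s}$, because $A^2+B^2=(c+\sigma)^2$. Therefore, $H_{P_{s+\delta}}(w)\leq\ee^\delta(c+\sigma)\abs z$ for $z$ as in~\eqref{eq:polar}. Since these points are dense, Lemma~\ref{lem:growth} gives the first assertion. If $f$ is bounded on $\R^n$, we take $c=0$ and apply the Phragm\'en--Lindel\"of principle on the lines $x+\C v$, for $x,v\in\R^n$.
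\end{proof}

\begin{prop}\label{prop:limit}
Assume that $f\in\Ec_D(\C^n)$ is unbounded on $\R^n$. Then, there are a sequence $(x_j)$ in $\R^n$ with $\abs{f(x_j)}\to\infty$, a vector $\xi\in\R^n$, and an entire function $F$ such that
\[
\frac{f(x_j+z)}{f(x_j)}\to\ee^{\xi\cdot z}F(z)
\]
locally uniformly on $\C^n$, and
\[
F(0)=1,\qquad\abs{F(z)}\leq\ee^{\kappa\abs{\Im z}}\quad(z\in\C^n).
\]
\end{prop}

The use of limits of translates goes back to Beurling~\cite{Beurling}; cf.~the proof of~\cite[Theorem 7]{BU} for a one-dimensional counterpart. The centres $x_j$ are chosen by a quadratic penalization, as is customary in the theory of viscosity solutions.

\begin{proof}
\textsc{Step I.} We choose the $x_j$ and estimate the translates on $\R^n$. Set
\[
c\coloneqq\limsup_{x\in\R^n,\ \abs x\to\infty}\frac{\log\abs{f(x)}}{\abs x}\in[0,a(D)],\qquad g(x)\coloneqq\log\abs{f(x)}-c\abs x.
\]
Then~\eqref{eq:c} holds, that is, $g(x)\leq\eps\abs x+\log C_\eps$ for every $\eps>0$. Take $u_j\in\R^n\setminus\{0\}$ so that $\abs{f(u_j)}\to\infty$ and $g(u_j)=o(\abs{u_j})$. Let $x_j$ be a point where
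\[
x\mapsto g(x)-\frac{\abs{x-u_j}^2}{\abs{u_j}}
\]
attains its maximum on $\R^n$. Comparing with the value at $u_j$, we see that
\[
0\leq\frac{\abs{x_j-u_j}^2}{\abs{u_j}}\leq g(x_j)-g(u_j)\leq\eps\abs{x_j}+\log C_\eps+o(\abs{u_j}).
\]
As $\eps$ is arbitrary, $\abs{x_j-u_j}=o(\abs{u_j})$. Write $x_j=R_j\omega_j$, with $R_j=\abs{x_j}\to\infty$. From $g(x_j)\geq g(u_j)$ we deduce that
\begin{equation}\label{eq:lower}
\log\abs{f(x_j)}\geq cR_j-o(R_j).
\end{equation}
We also deduce that $\abs{f(x_j)}\to\infty$: if $c>0$ this follows from~\eqref{eq:lower}, while if $c=0$ then $\abs{f(x_j)}\geq\abs{f(u_j)}$.

Define
\[
\xi_j\coloneqq c\,\omega_j+2\frac{x_j-u_j}{\abs{u_j}}=c\,\omega_j+o(1),\qquad F_j(z)\coloneqq\ee^{-\xi_j\cdot z}\frac{f(x_j+z)}{f(x_j)}.
\]
The maximality of $x_j$ and the inequality $\abs{x_j+x}\leq R_j+\omega_j\cdot x+\abs x^2/(2R_j)$ show that, for some $A>0$ and all large $j$,
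\begin{equation}\label{eq:real}
\log\abs{F_j(x)}\leq A\frac{\abs x^2}{R_j}\qquad(x\in\R^n).
\end{equation}

\textsc{Step II.} Fix $\tau>\kappa$ and $\eta>0$. We claim that there is $r\in(0,\eta)$ such that, for all large $j$,
\begin{equation}\label{eq:macro}
\log\abs{F_j(z)}\leq\tau\abs{\Im z}+\eta rR_j\qquad(\abs z\leq2rR_j).
\end{equation}
The diagram $D^c$ is a limit of polygonal diagrams $P\supseteq D^c$ with $a(P)=c$. Indeed, one may intersect the strip $\{\abs{\Re p}\leq c\}$ with symmetric polygons which contain $D^c$ in their interior. Since $\nu$ is upper semi-continuous and $\nu(D^c)\leq\kappa$, we may fix one such $P$ with $\nu(P)<\tau$.

Let $\omega\in\R^n$ be a unit vector, let $z=x+iy$ be small, and write $\omega+z$ in the form~\eqref{eq:polar} with $w$ close to $1$. Uniformly in $\omega$,
\[
w=1+\omega\cdot z+O(\abs z^2),\qquad s=\abs{y-(\omega\cdot y)\omega}+O(\abs z^2).
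\]
If $t\coloneqq\Im w/\Re w$, then $\sqrt{s^2+t^2}=\abs y+O(\abs z^2)$. Hence, by Lemma~\ref{lem:polygon},
\[
H_{P_s}(w)=(\Re w)H_{P_s}(1+it)\leq c+c\,\omega\cdot x+\tau\abs y+o(\abs z).
\]
Choose $r\in(0,\eta)$ so small that the remainder is at most $\eta r/4$ for $\abs z\leq2r$. Then, by uniform continuity, choose $\delta>0$ so that $H_{P_{s+\delta}}(w)\leq H_{P_s}(w)+\eta r/4$ for the same $z$ and all $\omega$. By Lemma~\ref{lem:growth},
\[
\log\abs{f(x_j+R_jz)}\leq R_j\Big(c+c\,\omega_j\cdot x+\tau\abs y+\frac{\eta r}2\Big)+O(1)\qquad(\abs z\leq2r).
\]
Together with~\eqref{eq:lower} and $\xi_j=c\,\omega_j+o(1)$, this proves~\eqref{eq:macro}.

\textsc{Step III.} We now combine the two estimates. Set $\varrho\coloneqq rR_j$, with $j$ large, and take $x,v\in\R^n$ with $\abs x\leq\varrho$ and $\abs v=1$. The function
\[
h(\lambda)\coloneqq\log\abs{F_j(x+\lambda v)}-\tau\Im\lambda-\frac{2A}{R_j}\big(\abs x^2+\Re(\lambda^2)\big)
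\]
is subharmonic on $\C$, or identically $-\infty$. Consider the half-disc $\{\abs\lambda\leq\varrho,\ \Im\lambda\geq0\}$. On the diameter, $h\leq0$ by~\eqref{eq:real}. On the semicircle, \eqref{eq:macro} gives $h\leq\eta\varrho+2Ar\varrho\leq(1+2A)\eta\varrho$. The harmonic measure of the semicircle at the point $it$, $0<t<\varrho$, equals $\frac4\pi\arctan\frac t\varrho\leq\frac{2t}\varrho$. Thus $h(it)\leq2(1+2A)\eta t$, and consequently
\[
\log\abs{F_j(x+iy)}\leq\big(\tau+2(1+2A)\eta\big)\abs y+2A\frac{\abs x^2}{R_j}\qquad(\abs x,\abs y<rR_j).
\]
By Montel's theorem, along a subsequence $F_j$ converges locally uniformly to some $F$, and $\xi_j$ converges to some $\xi$. Neither the $F_j$ nor $A$ depend on $\tau$ and $\eta$. Letting $\tau\to\kappa$ and $\eta\to0$, we obtain the desired bound for $F$.
\end{proof}

\begin{teo}\label{teo:suff}
If $\rho\,\kappa(D)<\pi/2$, then every $\rho$-net of $\R^n$ is a Cartwright set for $\Ec_D(\C^n)$.
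\end{teo}

Once Proposition~\ref{prop:limit} is available, one may argue as in the proof of~\eqref{eq:beurling} given in~\cite{OU}.

\begin{proof}
Suppose that $f\in\Ec_D(\C^n)$ is bounded on a $\rho$-net $\Lambda$ but not on $\R^n$, and take $(x_j)$ and $F$ as in Proposition~\ref{prop:limit}. Choose $\lambda_j\in\Lambda$ with $\abs{\lambda_j-x_j}\leq\rho$. Along a subsequence, $\lambda_j-x_j\to t_0v$, with $t_0\in[0,\rho]$ and $\abs v=1$. Since $f(\lambda_j)/f(x_j)\to0$, we have $F(t_0v)=0$.

The function $G(t)\coloneqq\Re F(tv)$ is the restriction to $\R$ of an entire function of type at most $\kappa$, and $\abs G\leq1$ on $\R$. Hence it satisfies the inequality $G'^2+\kappa^2G^2\leq\kappa^2$ (cf.~\cite[\S\ 11.4]{Boas}), so that $\arccos G$ is $\kappa$-Lipschitz. But $G(0)=1$ and $G(t_0)=0$, whence $\kappa\rho\geq\pi/2$, contrary to the assumption.
\end{proof}

For $p\in(0,\infty)$, a positive Radon measure $\mu$ on $\R^n$ is \emph{sampling} for $\Bc^p_\tau$ if the quasi-norms of $L^p(\mu)$ and $L^p(\R^n)$ are equivalent on $\Bc^p_\tau$.

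\begin{cor}\label{cor:sampling}
Take $\tau>\kappa(D)$.
\begin{enumerate}
\item[\textnormal{(1)}] Every sampling set for $\Bc^\infty_\tau$ is a Cartwright set for $\Ec_D(\C^n)$.
\item[\textnormal{(2)}] If $p\in(0,\infty)$ and $\mu$ is sampling for $\Bc^p_\tau$, then $\Ec_D(\C^n)\cap L^p(\mu)=\Bc^p_\sigma$.
\end{enumerate}
\end{cor}

Assertion (2) is a theorem of Plancherel--P\'olya type. For functions of polynomial growth on $\R^n$ it is contained in~\cite[Section 4]{CP}, from which we borrow the last step of the proof.

\begin{proof}
Fix a Schwartz function $\varphi\in\Bc^\infty_{\tau-\kappa}$ with $\abs\varphi\leq\varphi(0)=1$ on $\R^n$. We begin with (2), where only the inclusion $\subseteq$ requires a proof. Testing $\mu$ on the translates of $\varphi$, we see that the $\mu$-measures of the unit balls are uniformly bounded.

Take $f\in\Ec_D(\C^n)\cap L^p(\mu)$, and suppose that $f$ is unbounded on $\R^n$. With the notation of Proposition~\ref{prop:limit}, set $h_j\coloneqq(F\varphi)(\,\cdot\,-x_j)\in\Bc^p_\tau$. Since $\abs F\leq1$ on $\R^n$, the integral of $\abs{h_j}^p$ with respect to $\mu$ outside the ball $B(x_j,R)$ tends to $0$ as $R\to\infty$, uniformly in $j$. For fixed $R$, we have $\abs{h_j}\leq\ee^{R\abs\xi}\abs f/\abs{f(x_j)}+o(1)$ uniformly on $B(x_j,R)$. Hence $\norm{h_j}_{L^p(\mu)}\to0$. This is impossible, as $\norm{h_j}_{L^p(\R^n)}$ is a positive constant. The same argument, with the supremum over the sampling set in place of the $L^p(\mu)$ quasi-norm, proves (1).

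Thus $f$ is bounded, and $f\in\Bc^\infty_\sigma$ by Corollary~\ref{cor:type}. For $\eps\in(0,1)$, we then have $f\varphi(\eps\,\cdot\,)\in\Bc^p_\tau$, so that $\norm{f\varphi(\eps\,\cdot\,)}_{L^p(\R^n)}\leq C\norm f_{L^p(\mu)}$. By Fatou's lemma, $f\in L^p(\R^n)$.
\end{proof}

\section{Unbounded Functions Vanishing on Nets}\label{sec:4}

We now show that the condition of Theorem~\ref{teo:suff} cannot be relaxed, not even to a non-strict inequality.

\begin{teo}\label{teo:nec}
Let $D$ be a diagram. Then, there is an element of $\Ec_D(\C^n)$ which is unbounded on $\R^n$ and vanishes on a $\frac{\pi}{2\kappa(D)}$-net.
\end{teo}

We first introduce the building blocks of the construction. For a diagram $D$ and an integer $m\geq1$, define
\[
G_m(w)\coloneqq\frac1{2\pi i}\int_{\abs\zeta=\ee^s}\ee^{w\Psi_D(\zeta)}\frac{\dd\zeta}{\zeta^{m+1}}\qquad(w\in\C),
\]
which does not depend on $s>0$. These are the classical Faber coefficients of the exponential function. They are real on $\R$, and they reduce to Bessel functions when $D$ is a segment. We also set
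\[
\Phi(r,m)\coloneqq\inf_{s>0}\big(r\psi(s)-ms\big)\qquad(r,m>0).
\]
Recall that $\psi'$ is an increasing diffeomorphism of $(0,\infty)$ onto $(\nu(D),\infty)$. Let $S$ be its inverse, extended by $0$ on $[0,\nu(D)]$. Then $S$ is continuous and non-decreasing, and
\begin{equation}\label{eq:dPhi}
\partial_m\Phi(r,m)=-S(m/r).
\end{equation}

\begin{lem}\label{lem:blocks}
With the preceding notation, the following hold.
\begin{enumerate}
\item[\textnormal{(1)}] For every $s>0$, $\abs{G_m(w)}\leq\exp(H_{D_s}(w)-ms)$. In particular, $\abs{G_m(r)}\leq\ee^{\Phi(r,m)}$ for $r>0$.
\item[\textnormal{(2)}] There is an entire function $f_m$ on $\C^2$ such that
\[
f_m(w\cos\theta,w\sin\theta)=G_m(w)\cos m\theta.
\]
It satisfies $\abs{f_m(z)}\leq\ee^{C\abs z-m}$, with $C$ independent of $m$.
\item[\textnormal{(3)}] For every compact subset $L$ of $(\nu(D),\infty)$ there is $c_L>0$ such that
\[
G_m(r)\geq c_L\,r^{-1/2}\ee^{\Phi(r,m)}
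\]
whenever $r$ is sufficiently large and $m/r\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate from the definition.

(2) Since $\Psi$ is odd, $G_m(-w)=(-1)^mG_m(w)$. Since $\Psi(\zeta)=O(\abs\zeta)$, the derivatives of $G_m$ of order less than $m$ vanish at $0$. Hence $G_m(w)=w^m\widetilde G_m(w^2)$ for some entire function $\widetilde G_m$, and we may set
\[
f_m(z)\coloneqq\widetilde G_m(z\cdot z)\,\frac{(z_1+iz_2)^m+(z_1-iz_2)^m}2.
\]
By the maximum principle, $\abs{\widetilde G_m(z\cdot z)}\leq(2\abs z)^{-m}\max_{\abs w=2\abs z}\abs{G_m(w)}$. As $\abs{z_1\pm iz_2}\leq2\abs z$, the estimate follows from (1) with $s=1$.

(3) Take $s=S(m/r)$, which stays in a compact subset of $(0,\infty)$. Then,
\[
G_m(r)=\frac{\ee^{\Phi(r,m)}}{2\pi}\int_{-\pi}^\pi\ee^{r\chi_s(\theta)}\,\dd\theta,\qquad\chi_s(\theta)\coloneqq\Psi(\ee^{s+i\theta})-\psi(s)-i\psi'(s)\theta.
\]
We have $\chi_s(\theta)=-\frac12\psi''(s)\theta^2+O(\abs\theta^3)$. In addition, $\Re\chi_s(\theta)<0$ for $0<\abs\theta\leq\pi$, by the strict convexity of $D_s$. By Laplace's method, the integral equals $(1+o(1))\sqrt{2\pi/(r\psi''(s))}$ as $r\to\infty$, uniformly in $s$.
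\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:nec}]
Write $\sigma=\sigma(D)$, $\kappa=\kappa(D)$, and $\rho=\pi/(2\kappa)$. An element of $\Ec_D(\C^2)$, regarded as a function of $n$ variables, belongs to $\Ec_D(\C^n)$. Hence it is enough to consider $n=2$. Replacing $D$ with a suitable $D^c$, we may also suppose that $\nu(D)=\kappa$.

If $\kappa=\sigma$, the function $z_2\sin(\sigma z_1)$ has the required properties. Assume then that $\kappa>\sigma$. In this case $\rho\sigma<\pi/2$. By Corollary~\ref{cor:type} and~\eqref{eq:beurling}, an element of $\Ec_D(\C^2)$ which is bounded on $\R^2$ and vanishes on a $\rho$-net is therefore zero. So we only have to find a non-zero element of $\Ec_D(\C^2)$ which vanishes on a $\rho$-net.

\textsc{Step I.} Set $m_j\coloneqq j^4$ for $j\geq1$. Let $2\leq J_2<J_3<\cdots$ be integers, and define
\[
\gamma_j\coloneqq1\quad(j<J_2),\qquad\gamma_j\coloneqq1/l\quad(J_l\leq j<J_{l+1}).
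\]
Below we shall impose on each $J_l$ finitely many lower bounds, which depend only on $l$ and $D$. Set $b_1\coloneqq0$ and $b_{j+1}\coloneqq b_j+\gamma_j(m_{j+1}-m_j)$, and define
\[
f\coloneqq\sum_{j\geq1}\ee^{b_j}f_{m_j}.
\]
Since $\gamma_j\to0$, we have $b_j=o(m_j)$, so that $\sum_j\ee^{b_j-m_js}<\infty$ for every $s>0$. By Lemma~\ref{lem:blocks}, $f$ is entire, real on $\R^2$, and satisfies $\abs{f(wv)}\leq C_s\exp H_{D_s}(w)$ for every $s>0$ and every real unit vector $v$. Hence $f\in\Ec_D(\C^2)$.

\textsc{Step II.} We locate the largest term of the series on each circle. Set $T_j(r)\coloneqq\Phi(r,m_j)+b_j$. By~\eqref{eq:dPhi},
\[
\Delta_j(r)\coloneqq T_{j+1}(r)-T_j(r)=\int_{m_j}^{m_{j+1}}\big(\gamma_j-S(m/r)\big)\,\dd m.
\]
Thus $\Delta_j(r)$ is non-decreasing in $r$, and $\Delta_j(r)/(m_{j+1}-m_j)$ is non-increasing in $j$. Moreover, $\Delta_j$ has a zero $r_j$ with
\begin{equation}\label{eq:rj}
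\frac{m_j}{\psi'(\gamma_j)}<r_j<\frac{m_{j+1}}{\psi'(\gamma_j)},
\end{equation}
because it has opposite signs at these two endpoints. In particular, $(r_j)$ is increasing and $r_j\geq j^4/\psi'(1)$.

Take $l\geq2$, $J_l\leq j<J_{l+1}$, and $r\in[r_{j-1},r_j]$. Recall that $m_{j+1}/m_{j-1}\to1$. Hence, if $J_l$ is large, \eqref{eq:rj} implies that
\[
\frac mr\in L_l\coloneqq\big[\psi'(1/(2l)),\psi'(2)\big]\subseteq(\kappa,\infty)\qquad\text{for all }m\in[m_{j-1},m_{j+1}].
\]
Then $r$ is comparable to $j^4$, while $m_{j+1}-m_j$ and $m_j-m_{j-1}$ are comparable to $j^3$. Since $S'$ is bounded below on $L_l$ by a positive constant, differentiation under the integral sign gives
\[
\Delta_{j-1}'(r),\ \Delta_j'(r)\geq c_l/j\qquad(r_{j-1}\leq r\leq r_j),
\]
where $c_l>0$ depends only on $l$ and $D$. Suppose now that
\begin{equation}\label{eq:good}
r_{j-1}+j^2\leq r\leq r_j-j^2.
\end{equation}
Then $\Delta_{j-1}(r)\geq c_lj$ and $\Delta_j(r)\leq-c_lj$, and we may assume that $c_lJ_l\geq1$.

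For $i<j$ we have $\Delta_i(r)\geq0$, since $r\geq r_i$. Therefore,
\[
T_i(r)\leq T_{j-1}(r)\leq T_j(r)-c_lj\qquad(i<j).
\]
For $i>j$, setting $d\coloneqq m_{j+1}-m_j$, the monotonicity of the difference quotients gives
\[
T_i(r)-T_j(r)\leq\frac{m_i-m_j}d\,\Delta_j(r)\leq-c_lj-\frac{m_i-m_{j+1}}d.
\]
As the $m_i$ are distinct integers, we conclude that
\begin{equation}\label{eq:others}
\sum_{i\neq j}\ee^{T_i(r)}\leq(j+2d)\,\ee^{-c_lj}\,\ee^{T_j(r)}.
\end{equation}

\textsc{Step III.} Keep $l$, $j$, and $r$ as in~\eqref{eq:good}. If $J_l$ is large, Lemma~\ref{lem:blocks} (3) gives $\ee^{b_j}G_{m_j}(r)\geq c_l'j^{-2}\ee^{T_j(r)}$, with $c_l'>0$ depending only on $l$ and $D$. By Lemma~\ref{lem:blocks} (1) and~\eqref{eq:others},
\[
f(r\cos\theta,r\sin\theta)=\ee^{b_j}G_{m_j}(r)\big(\cos m_j\theta+\epsilon(r,\theta)\big),\qquad\abs{\epsilon(r,\theta)}\leq C_l\,j^5\ee^{-c_lj},
\]
where $C_l$, too, depends only on $l$ and $D$. Since $\psi'(1/(2l))>\kappa$, there is $\eta_l\in(0,\pi/2)$ such that
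\[
\frac{\pi/2+\eta_l}{\psi'(1/(2l))}\leq\rho.
\]
Our last requirement on $J_l$ is that $C_lj^5\ee^{-c_lj}<\sin\eta_l$ for all $j\geq J_l$. Then $f$ changes sign on the circle of radius $r$ within angular distance $\eta_l/m_j$ of every zero of $\cos m_j\theta$. In particular, $f\neq0$. Moreover, every point of this circle lies within distance $(\pi/2+\eta_l)r/m_j\leq\rho$ of a real zero of $f$.

\textsc{Step IV.} The radii which are not covered by \textsc{Step III} belong to
\[
Z\coloneqq[0,r_{J_2}]\cup\bigcup_{j\geq1}\{r\geq0\colon\abs{r-r_j}\leq(j+1)^2\}.
\]
Let $Z'$ be the set of positive integer multiples of $\rho$ whose distance from $Z$ is at most $\rho$. Every point of $Z$ lies within distance $\rho$ of $Z'$. Since $r_j\geq j^4/\psi'(1)$, the set $Z'\cap[0,R]$ has $O(R^{3/4})$ elements as $R\to\infty$. Hence $\prod_{t\in Z'}(1-w^2/t^2)$ is an entire function of $w$ of order at most $3/4$, so that it has exponential type zero. Consequently,
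\[
z\mapsto f(z)\prod_{t\in Z'}\Big(1-\frac{z\cdot z}{t^2}\Big)
\]
is a non-zero element of $\Ec_D(\C^2)$. It vanishes at the real zeros of $f$ and on the circles with radius in $Z'$, and these sets together form a $\rho$-net.
\end{proof}

\begin{cor}\label{cor:main}
Let $D$ be a diagram and take $\rho>0$. Then, all $\rho$-nets of $\R^n$ are Cartwright sets for $\Ec_D(\C^n)$ if and only if $\rho\,\kappa(D)<\pi/2$. In addition, assertion \textnormal{(1)} of Corollary~\ref{cor:sampling} fails for every $\tau<\kappa(D)$.
\end{cor}

\begin{proof}
The equivalence is the conjunction of Theorems~\ref{teo:suff} and~\ref{teo:nec}. By~\eqref{eq:beurling}, the net of Theorem~\ref{teo:nec} is sampling for $\Bc^\infty_\tau$ whenever $\tau<\kappa(D)$.
\end{proof}

We finally return to the class $\Ec_\sigma(\C^n)$.

\begin{cor}\label{cor:euclid}
There is an absolute constant $\rho_*<\pi/2$ such that, for every $n\geq2$ and every $\sigma>0$, the following hold.
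\begin{enumerate}
\item[\textnormal{(1)}] If $\rho\sigma<\dfrac{\pi^{5/2}}{\sqrt2\,\Gamma(1/4)^2}=0.941\ldots$, then every $\rho$-net is a Cartwright set for $\Ec_\sigma(\C^n)$.
\item[\textnormal{(2)}] Some element of $\Ec_\sigma(\C^n)$ is unbounded on $\R^n$ and vanishes on a $(\rho_*/\sigma)$-net. This net is sampling for $\Bc^\infty_\tau$ for some $\tau>\sigma$, but it is not a Cartwright set for $\Ec_\sigma(\C^n)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The class $\Ec_\sigma(\C^n)$ is contained in $\Ec_D(\C^n)$ for the square $D=[-\sigma,\sigma]+i[-\sigma,\sigma]$. Thus, Theorem~\ref{teo:suff} and Example~\ref{ex:rect} apply.

(2) Let $D=[-a,a]+i[-1,1]$. By~\eqref{eq:asym}, we may fix $a>0$ so small that $\kappa(D)>1+a$. The function provided by Theorem~\ref{teo:nec} belongs to $\Ec_{1+a}(\C^n)$, by Corollary~\ref{cor:type}. After a dilation, we obtain the first statement with
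\[
\rho_*\coloneqq\frac\pi2\cdot\frac{1+a}{\kappa(D)}<\frac\pi2.
\]
The second statement then follows from~\eqref{eq:beurling}.
\end{proof}

\end{document}
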